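\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,hyperref}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage[utf8]{inputenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\dE}{\mathbb{E}}
\newcommand{\dP}{\mathbb{P}}
\newcommand{\dQ}{\mathbb{Q}}
\newcommand{\dR}{\mathbb{R}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\Td}{\mathbb{T}_d}
\newcommand{\Ch}{\mathcal{C}_{\circ}^{h}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Oi}{\Omega_{\infty}}
\newcommand{\Of}{\Omega_{\mathrm{fork}}}

\title{Monotonicity of the speed and quenched invariance principle for the random walk on Gaussian Free Field percolation on regular trees}
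\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the simple random walk on an infinite cluster of the level set above $h$ of the Gaussian Free Field on the $d$-regular tree. For every $h$ below the critical level $h_\star$, Conchon-Kerjan proved that this walk has a positive speed $s_h$ and satisfies an annealed Donsker theorem, and asked whether $s_h$ is monotone in $h$.

We answer this question for every $d\geq 3$ and in the whole supercritical phase: $h\mapsto s_h$ is a decreasing analytic diffeomorphism from $(-\infty,h_\star)$ onto $(0,\frac{d-2}{d})$. We give a formula for $s_h$, and show that $s_h\sim c_\star(h_\star-h)^2$ at the critical point. We also prove that the Donsker theorem holds in almost every environment.

The main tools are a sign change argument for survival probabilities and a Poincar\'e inequality for the field seen from the branching points of the cluster.
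\end{abstract}

\section{Introduction}

\subsection{Context and motivation}
The simple random walk (SRW) on a supercritical Galton-Watson tree is well understood. Its speed is positive and explicit~\cite{LPP}, and under moment assumptions its distance to the root satisfies an invariance principle, both annealed~\cite{Piau} and quenched~\cite{PZ,Bowditch}. For Bernoulli percolation on a regular tree, Chen and Zhang~\cite{CZ} proved that the speed increases with the percolation parameter. This is not a consequence of the monotone coupling of the clusters, since opening edges creates traps as well as escape routes. Indeed, the same paper exhibits a periodic tree on which the speed is not monotone.

Level-set percolation of the Gaussian Free Field (GFF) on a regular tree is a dependent counterpart of this model, whose clusters are branching processes with an unbounded continuum of types. Its phase transition was studied in~\cite{Sznitman,AC,CL}. The SRW on its infinite clusters was investigated by Conchon-Kerjan~\cite{CK}, who used renewal times to prove a law of large numbers (LLN) with a speed $s_h>0$ and an annealed Donsker theorem, at every supercritical level $h$.

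In~\cite{CK}, the speed is expressed through a non-explicit invariant measure. Section~1.5 of that paper asks whether $h\mapsto s_h$ is monotone. It conjectures that this holds near $-\infty$ and near the critical level, and that $s_h$ tends to $0$ at the critical level. We prove these conjectures, with monotonicity on the entire range, and we strengthen the annealed Donsker theorem to a quenched one.

\subsection{Setting}
Let $d\geq 3$ and $b:=d-1$. Let $\Td$ be the $d$-regular tree, with root $\circ$, and let $|x|$ be the distance from $\circ$ to $x$.

\subsubsection{The field and its level sets}
The GFF $\varphi\in\Omega:=\dR^{\Td}$ is the centred Gaussian field whose covariance is the Green function of the SRW on $\Td$. Equivalently (see~\cite{Sznitman,AC}), it is the tree-indexed Markov chain with marginal $\nu:=\mathcal N(0,\frac{d-1}{d-2})$ and transition operator
\[
Pu(a):=\dE\left[u\left(\frac ab+Y\right)\right],\qquad Y\sim\mathcal N\left(0,\frac db\right).
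\]
Given $h\in\dR$, a vertex $x$ is \textbf{open} if $\varphi(x)\geq h$. A \textbf{cluster} is a connected component of open vertices, and $\Ch$ is the cluster of $\circ$.

For neighbours $x\sim y$, the \textbf{branch} $T_{xy}$ at $x$ is the component of $y$ in $\Td\setminus\{x\}$. It is \textbf{alive} if it contains an infinite self-avoiding open path starting at $y$, and \textbf{dead} otherwise. The \textbf{survival function} is
\[
v_h(a):=\dP(T_{xy}\text{ is alive}\mid\varphi(x)=a),\qquad a\in\dR.
\]
With $f(t):=1-(1-t)^b$, it is the largest $[0,1]$-valued solution of
\begin{equation}\label{eq:fixed}
v_h=P\big(\one_{[h,\infty)}f(v_h)\big).
\end{equation}

\subsubsection{Probability spaces}
We write $\dP$ for the law of $\varphi$, and $\dP_a$ for its law given $\varphi(\circ)=a$. Let $\Oi:=\{|\Ch|=\infty\}$ and $\eta(h):=\dP(\Oi)$. The critical level $h_\star:=\sup\{h:\eta(h)>0\}$ lies in $(0,\infty)$~\cite{Sznitman}. For $\varphi\in\Oi$, the quenched law of the SRW $(X_k)_{k\geq0}$ on $\Ch$ started at $\circ$ is denoted $\bP^\varphi$.

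\subsection{Results}
Our first theorem implies Theorem~1.1 of~\cite{CK} by averaging over the field.

\begin{theorem}[Quenched invariance principle]\label{thm:quenched}
For every $h<h_\star$, there are $s_h,\sigma_h>0$ such that the following holds under $\bP^\varphi$, for $\dP$-almost every $\varphi\in\Oi$. Almost surely,
\begin{equation}\label{eq:LIL}
\lim_{k\to\infty}\frac{|X_k|}{k}=s_h\qquad\text{and}\qquad\limsup_{k\to\infty}\frac{\pm(|X_k|-s_hk)}{\sqrt{2k\log\log k}}=\sigma_h,
\end{equation}
and in the Skorokhod topology, with $B$ a standard Brownian motion,
\begin{equation}\label{eq:donsker}
\left(\frac{|X_{\lfloor kt\rfloor}|-s_hkt}{\sigma_h\sqrt k}\right)_{0\leq t\leq1}\overset{(d)}{\longrightarrow}(B_t)_{0\leq t\leq 1}.
\end{equation}
For each $a\geq h$, the same is true for $\dP_a$-almost every $\varphi\in\Oi$.
\end{theorem}

Our second theorem describes the speed. Let $\chi$ be the critical eigenfunction of~\cite{Sznitman}: it is the unique non-negative function of norm $1$ in $L^2(\nu)$ such that $\chi=b\,\one_{[h_\star,\infty)}P\chi$.

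\begin{theorem}[The speed as a function of the level]\label{thm:speed}
For every $h<h_\star$,
\begin{equation}\label{eq:formula}
s_h=1-\frac2d\cdot\frac{\int_h^\infty\big(1-(1-v_h)^d\big)\,d\nu}{\int_h^\infty v_h\big(1+(1-v_h)^{d-1}\big)\,d\nu}.
\end{equation}
The map $h\mapsto s_h$ is real-analytic on $(-\infty,h_\star)$, and
\begin{equation}\label{eq:mono}
\frac{d s_h}{dh}<0\qquad\text{for all }h<h_\star.
\end{equation}
At the two ends of this interval,
\begin{align}
\frac{d-2}{d}-s_h&\sim\frac2d\,\nu((-\infty,h))&&\text{as }h\to-\infty,\label{eq:low}\\
s_h&\sim\frac{(d-2)^3}{3d^2(d-1)}\cdot\frac{\big(\int a\chi(a)^2\,\nu(da)\big)^2}{\int\chi\,d\nu\,\int\chi^3\,d\nu}\,(h_\star-h)^2&&\text{as }h\uparrow h_\star.\label{eq:crit}
\end{align}
\end{theorem}

\subsection{Proof strategy}
We use neither renewal times nor the results of~\cite{CK}.

\medskip\noindent
\textbf{I. Stationarity.} Let $\deg(x)$ be the number of open neighbours of $x$, and set
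\begin{equation}\label{eq:Q}
d\dQ:=Z(h)^{-1}\deg(\circ)\one_{\Oi}\,d\dP,\qquad Z(h):=\dE[\deg(\circ)\one_{\Oi}].
\end{equation}
The field seen from the walker is a Markov chain, whose kernel $\Pi$ is reversible for $\dQ$. This is a general fact about invariant percolations~\cite{Haggstrom,BLS}. It does not contradict Appendix~A.2 of~\cite{CK}, which only rules out measures that keep the law of the GFF given the value at the root. Once ergodicity is known, the identity $s_h=1-2\eta(h)/Z(h)$ is an instance of a formula of Aldous and Lyons~\cite[Proposition~4.9]{AL}, and~\eqref{eq:formula} comes from computing $Z(h)$. The new arguments are in the next two steps.

\medskip\noindent
\textbf{II. Relaxation.} The drift of $|X_k|$ is $1-2/\deg(X_k)$ away from the root, which is a bounded function of the field seen from the walker. The next estimate solves the associated Poisson equation in $L^2(\dQ)$. Theorem~\ref{thm:quenched} then follows from the martingale method of~\cite{GL}.

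\begin{proposition}\label{prop:relax}
Let $h<h_\star$. There are $c,C>0$ such that for every bounded $\psi$ with $\int\psi\,d\dQ=0$ and every $t\geq0$,
\[
\|e^{-t(I-\Pi)}\psi\|_{L^2(\dQ)}\leq Ce^{-ct^{1/3}}\|\psi\|_\infty.
\]
\end{proposition}

To prove it, we look at the vertices with at least three alive branches. In each infinite cluster they form a tree of minimal degree at least $3$. We reveal the field in growing balls of this tree, centred alternately at a vertex and at an edge. For a function that hardly changes under re-rooting, the branching forces the resulting martingale increments to grow geometrically, up to small errors. As they are square summable, they must all be small.

\medskip\noindent
\textbf{III. Comparison of two levels.} Raising $h$ lowers $v_h$, which tends to lower the speed. But it also removes from the integrals in~\eqref{eq:formula} the types with the smallest survival probability, which has the opposite effect. The following proposition decides the competition: when $h$ increases, the graph of $v_h$ moves to the right and is also stretched horizontally.

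\begin{proposition}\label{prop:stretch}
For $h<h'<h_\star$, the map $t\mapsto v_{h'}^{-1}(t)-v_h^{-1}(t)$ is non-decreasing on $(0,1)$, and bounded below by $h'-h$.
\end{proposition}

Its proof counts sign changes, using the variation diminishing property of the Gaussian kernel~\cite{Karlin}. Together with the monotonicity of the Gaussian hazard rate, it yields~\eqref{eq:mono}.

\subsection{Open questions and related works}
\noindent
\textbf{Related techniques.} Our comparison of vertex-centred and edge-centred balls is a variance counterpart of the entropy inequalities for processes on regular trees, see for instance~\cite{BS}. The passage from a weak Poincar\'e inequality to a rate of relaxation is the one of~\cite{RW}. Replacing the distance by a Busemann function is a standard device for central limit theorems on hyperbolic groups, see~\cite{BQ}. The speed formula of~\cite{AL} has recently been extended in~\cite{GH}.

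\medskip\noindent
\textbf{Near-critical fluctuations.} A scaling limit for the critical cluster was obtained in~\cite{CL2}. Just below $h_\star$, the natural length and time scales should be $(h_\star-h)^{-1}$ and $(h_\star-h)^{-3}$. This agrees with~\eqref{eq:crit}, and suggests that $\sigma_h^2$ is of order $h_\star-h$. We have not proved this.

\medskip\noindent
\textbf{Other trees and other walks.} We do not treat the questions of~\cite{CK} on biased walks and on the GFF on Galton-Watson trees. A bias destroys the stationarity of $\dQ$. On a Galton-Watson tree, the transition kernel of the field depends on entire subtrees.

\subsection{Plan of the paper}
Section~\ref{sec:branching} describes the survival function and the branching points of the clusters. Proposition~\ref{prop:relax} is proved in Section~\ref{sec:relax}. Theorem~\ref{thm:quenched} and~\eqref{eq:formula} are proved in Section~\ref{sec:quenched}. Section~\ref{sec:speed} contains the proofs of Proposition~\ref{prop:stretch} and of the rest of Theorem~\ref{thm:speed}. Two technical lemmas are left to the Appendix.

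\subsection{Further definitions and conventions}
We identify $\Td$ with the Cayley graph of the free product of $d$ groups of order $2$, with identity $\circ$. The shifts $\theta_x\varphi:=\varphi(x\,\cdot)$ preserve $\dP$. For $g:\Omega\to\dR$, we abbreviate $g(x):=g(\theta_x\varphi)$. If $m\geq0$ satisfies $m(zx,zy,\varphi)=m(x,y,\theta_z\varphi)$, then $\dE\,m(\circ,y,\varphi)=\dE\,m(y^{-1},\circ,\varphi)$. Summing over $y$ gives the \textbf{mass transport principle}
\begin{equation}\label{eq:MTP}
\dE\sum_ym(\circ,y,\varphi)=\dE\sum_ym(y,\circ,\varphi).
\end{equation}
All functions are assumed measurable, and $\dE[\xi;E]$ stands for $\dE[\xi\one_E]$. From now on $h<h_\star$. The constants $c,C\in(0,\infty)$ depend only on $d$ and $h$, and their values may vary.

\section{The branching structure of the clusters}\label{sec:branching}

\subsection{The survival function}
We use the \textbf{Markov property} in the following form. Take finitely many disjoint branches $T_{x_iy_i}$, none of which contains any $x_j$. Given the field outside their union, the fields on these branches are independent, and the $i$-th one is the chain with kernel $P$ issued from the value $\varphi(x_i)$.

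Let $N(x)$ be the number of alive branches at $x$ if $x$ is open, and $N(x):=0$ otherwise. Then $\Oi=\{N(\circ)\geq1\}$, and
\begin{equation}\label{eq:bin}
N(\circ)\sim\mathrm{Bin}(d,v_h(a))\quad\text{under }\dP_a,\text{ for }a\geq h.
\end{equation}
Define
\begin{equation}\label{eq:iter}
v_h^{(0)}:=1,\qquad u_h^{(n)}:=\one_{[h,\infty)}f(v_h^{(n)}),\qquad v_h^{(n+1)}:=Pu_h^{(n)}.
\end{equation}
Given $\varphi(x)=a$, the probability that $T_{xy}$ contains a self-avoiding open path of $n$ vertices starting at $y$ is $v_h^{(n)}(a)$. Hence $v_h^{(n)}\downarrow v_h$, which justifies~\eqref{eq:fixed}. We set $u_h:=\one_{[h,\infty)}f(v_h)$. Note that $f$ is strictly increasing and strictly concave on $[0,1]$, and fixes only $0$ and $1$.

\begin{lemma}\label{lem:v}
The function $v_h$ is an increasing homeomorphism from $\dR$ onto $(0,1)$.
\end{lemma}

\begin{proof}
By~\eqref{eq:iter}, $v_h$ and $u_h$ are non-decreasing. The function $u_h$ vanishes on $(-\infty,h)$, but not everywhere since $\eta(h)>0$. Thus $v_h=Pu_h$ is continuous, strictly increasing, and tends to $0$ at $-\infty$. Its limit $\ell>0$ at $+\infty$ satisfies $\ell=f(\ell)$, so $\ell=1$.
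\end{proof}

\subsection{Forks and their territories}
A vertex $x$ is a \textbf{fork} if $N(x)\geq3$. Let $\Of:=\{\circ\text{ is a fork}\}$. The \textbf{territory} $\cT(x)$ of a fork $x$ is the set of vertices $z$ of its cluster such that no fork lies strictly between $x$ and $z$. Two distinct forks $x,y$ are \textbf{linked}, written $x\approx y$, if $y\in\cT(x)$.

\begin{lemma}\label{lem:forks}
We have $\dP(\Of,\,|\cT(\circ)|>R)\leq Ce^{-cR}$ for all $R\geq0$. Moreover, almost surely:
\begin{itemize}
\item[1)] each alive branch at a fork $x$ contains exactly one fork linked to $x$, and dead branches at $x$ contain none;
\item[2)] the forks of an infinite cluster, with the links as edges, form a non-empty tree, in which $x$ has degree $N(x)\geq3$;
\item[3)] each vertex of an infinite cluster lies in at least one and at most $d+1$ territories.
\end{itemize}
\end{lemma}

The proof is given in Appendix~\ref{app:forks}. We call the tree in 2) the \textbf{fork tree}, and write $B_r(x)$ for its ball of centre $x$ and radius $r$.

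Let $S$ be a finite connected subset of a fork tree. Let $\partial S$ be the family of alive branches $T_{xy}$ with $x\in S$ and $T_{xy}\cap S=\emptyset$. These branches are disjoint; let $U(S)$ be the complement of their union. The \textbf{view} of $S$ is the triple $(S,\partial S,\varphi|_{U(S)})$.

\begin{lemma}\label{lem:views}
1) The view of $S$ determines the views of its connected subsets.

\noindent 2) Enlarge $S$ by adding the first fork of some branches of $\partial S$. The view of the new set is determined by the view of $S$ and the field on those branches.

\noindent 3) Let $S=B_r(\circ)$ on the event $\Of$, or $S=B_r(\circ)\cup B_r(y)$ on the event $\{\circ\approx y\}$. Given the view of $S$, the fields on the branches of $\partial S$ are independent. Each has the law given by the Markov property, conditioned on being alive.
\end{lemma}

\begin{proof}
An infinite self-avoiding path from $z\in U(S)$ either stays in $U(S)$, or enters a branch of $\partial S$ and stays there. So, knowing that these branches are alive, one reads from $\varphi|_{U(S)}$ which branches at $z$ are alive. Since $U(S')\subset U(S)$ for connected $S'\subset S$, this gives 1). Inside a branch of $\partial S$, a vertex of the cluster is a fork if and only if at least two of its branches pointing away from $S$ are alive. This gives 2).

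For 3), fix a possible value $(S_0,\partial_0)$ of $(S,\partial S)$. By the first observation, $\{S=S_0,\partial S=\partial_0\}$ is the intersection of the event that all branches of $\partial_0$ are alive with an event depending only on the field outside them. The Markov property concludes.
\end{proof}

\section{Relaxation of the environment}\label{sec:relax}
In this section we prove Proposition~\ref{prop:relax}. On $\Oi$, the chain $\omega_k:=\theta_{X_k}\varphi$ has kernel
\[
\Pi g(\varphi)=\frac1{\deg(\circ)}\sum_{y\sim\circ,\ y\text{ open}}g(y).
\]
By~\eqref{eq:Q} and~\eqref{eq:MTP}, $\int g_1\,\Pi g_2\,d\dQ$ is symmetric in $g_1,g_2$. Thus $\dQ$ is reversible, with Dirichlet form
\[
\cE(g):=\int g\,(I-\Pi)g\,d\dQ=\frac{\dE[|\nabla g|^2(\circ);\Oi]}{2Z(h)},\qquad|\nabla g|^2(x):=\sum_{y\sim x,\ y\text{ open}}(g(y)-g(x))^2.
\]

\subsection{A Poincar\'e inequality on the forks}
The Dirichlet form of the fork tree is
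\[
\cD(g):=\dE\Big[\sum_{y\approx\circ}(g(y)-g(\circ))^2;\Of\Big].
\]

\begin{proposition}\label{prop:poincare}
For every bounded $g:\Omega\to\dR$, there is $\kappa\in\dR$ with $|\kappa|\leq\|g\|_\infty$ such that
\[
\dE[(g-\kappa)^2;\Of]\leq C\cD(g).
\]
\end{proposition}

\begin{proof}
Let $\widehat\Omega:=\{(\varphi,y):\varphi\in\Of,\ y\approx\circ\}$, equipped with the product of $\dP$ and the counting measure. This measure is finite, and it is preserved by the involution $\iota(\varphi,y):=(\theta_y\varphi,y^{-1})$. We write $\|\cdot\|$ for its $L^2$ norm and $\widehat\dE[\,\cdot\mid\cdot\,]$ for its conditional expectations. Functions on $\Of$ are seen as functions on $\widehat\Omega$, so that
\[
\|g\|^2=\dE[N(\circ)g^2;\Of]\qquad\text{and}\qquad\cD(g)=\|g-g\circ\iota\|^2.
\]
On $\Of$, let $\cF_r$ be generated by the view of $B_r(\circ)$, and let $m_r:=\dE[g\mid\cF_r]$.

\medskip\noindent
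\textbf{Step 1:} we show that
\begin{equation}\label{eq:step1}
\|g-m_0\|^2\leq18\,\cD(g).
\end{equation}
For $r\geq0$, consider the following $\sigma$-fields on $\widehat\Omega$:
\begin{itemize}
\item $\cA_r$, generated by the view of $B_r(\circ)$ and by the first step of the path from $\circ$ to $y$;
\item $\cB_r$, generated by $y$ and the view of $B_r(\circ)\cup B_r(y)$;
\item $\cA'_{r+1}$, generated by $y$ and the view of $B_{r+1}(y)$.
\end{itemize}
Note that $y$ is $\cA_{r+1}$-measurable. Hence $\iota$ preserves $\cB_r$ and exchanges $\cA_{r+1}$ with $\cA'_{r+1}$. By Lemma~\ref{lem:views}, $\cA_r\subset\cB_r\subset\cA_{r+1}$ and $\cB_r\subset\cA'_{r+1}\subset\cB_{r+1}$. The set of alive branches at $\circ$ is $\cF_0$-measurable, so $\widehat\dE[g\mid\cA_r]=m_r$. Put
\[
\alpha_r:=\|\widehat\dE[g\mid\cB_r]-m_r\|,\qquad\beta_r:=\|m_{r+1}-\widehat\dE[g\mid\cB_r]\|.
\]
The view of $B_r(\circ)$ contains the field up to distance $r$ from $\circ$. Therefore $m_r\to g$ in $L^2$, and by orthogonality of martingale increments,
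\begin{equation}\label{eq:pyth}
\|g-m_0\|^2=\sum_{r\geq0}(\alpha_r^2+\beta_r^2)<\infty.
\end{equation}
We claim that for some $\varepsilon_r\geq0$ with $\sum_r\varepsilon_r^2\leq\cD(g)$, and all $r\geq0$,
\begin{align}
2\alpha_r^2&\leq\beta_r^2,\label{eq:vertex}\\
\beta_r&\leq\alpha_{r+1}+\varepsilon_r.\label{eq:edge}
\end{align}
These give $\|\beta\|_{\ell^2}\leq2^{-1/2}\|\beta\|_{\ell^2}+\cD(g)^{1/2}$. The sum in~\eqref{eq:pyth} is then at most $\frac32(1-2^{-1/2})^{-2}\cD(g)$, and~\eqref{eq:step1} follows.

\medskip\noindent
\textbf{Proof of~\eqref{eq:vertex}.} For each alive branch $T$ at $\circ$, let $y_T\in T$ be the fork linked to $\circ$, and let $\xi_T$ be the value of $\widehat\dE[g\mid\cB_r]-m_r$ at $(\varphi,y_T)$. Thus $\xi_T$ is the conditional expectation of $m_{r+1}-m_r$ given the view of $B_r(\circ)\cup B_r(y_T)$. This view is a function of the view of $B_r(\circ)$ and of the field on the branches of $\partial B_r(\circ)$ contained in $T$. By Lemma~\ref{lem:views}, the $\xi_T$ are therefore independent and centred given $\cF_r$. Bessel's inequality gives
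\[
\sum_T\dE[\xi_T^2\mid\cF_r]\leq\dE[(m_{r+1}-m_r)^2\mid\cF_r].
\]
We integrate over $\Of$, where $N(\circ)\geq3$, and obtain
\[
\alpha_r^2\leq\dE[(m_{r+1}-m_r)^2;\Of]\leq\tfrac13\|m_{r+1}-m_r\|^2=\tfrac13(\alpha_r^2+\beta_r^2).
\]

\noindent
\textbf{Proof of~\eqref{eq:edge}.} The spaces $\cH_r:=L^2(\cA_{r+1})\ominus L^2(\cB_r)$ are mutually orthogonal. Let $\varepsilon_r$ be the norm of the projection of $g-g\circ\iota$ on $\cH_r$, so that $\sum_r\varepsilon_r^2\leq\cD(g)$.

One obtains $B_{r+1}(\circ)$ from $S:=B_r(\circ)\cup B_r(y)$ by adding the first fork of each branch of $\partial S$ on the side of $\circ$. One obtains $B_{r+1}(y)$ by doing the same on the side of $y$. By Lemma~\ref{lem:views}, $\cA_{r+1}$ and $\cA'_{r+1}$ are thus independent given $\cB_r$. It follows that
\[
\cH_r\subset L^2(\cB_{r+1})\ominus L^2(\cA'_{r+1}).
\]
Applying $\iota$, we see that the projection of $g\circ\iota$ on the right-hand space has norm $\alpha_{r+1}$. So its projection on $\cH_r$ has norm at most $\alpha_{r+1}$. The projection of $g$ on $\cH_r$ has norm $\beta_r$, and the triangle inequality gives~\eqref{eq:edge}.

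\medskip\noindent
\textbf{Step 2:} we treat the forks with $d$ alive branches. By~\eqref{eq:step1},
\begin{equation}\label{eq:Dm}
\cD(m_0)^{1/2}\leq\cD(g)^{1/2}+2\|g-m_0\|\leq C\cD(g)^{1/2}.
\end{equation}
On $\{N(\circ)=d\}$, the view of $\{\circ\}$ reduces to $\varphi(\circ)$. On this event, $m_0=\gamma(\varphi(\circ))$ for some function $\gamma$ on $[h,\infty)$ bounded by $\|g\|_\infty$. Fix $y\sim\circ$. Given $\varphi(\circ),\varphi(y)\geq h$, the $2b$ branches pointing away from the edge $\{\circ,y\}$ are all alive with probability at least $v_h(h)^{2b}>0$. In that case $N(\circ)=N(y)=d$ and $\circ\approx y$. Hence
\begin{equation}\label{eq:gamma}
\dE\big[(\gamma(\varphi(\circ))-\gamma(\varphi(y)))^2;\ \circ\text{ and }y\text{ open}\big]\leq C\cD(m_0).
\end{equation}
Let $\pi:=P\one_{[h,\infty)}$, so that $0<\pi(h)\leq\pi\leq1$ on $[h,\infty)$. Let $\tilde\nu:=\one_{[h,\infty)}\pi\,\nu$ and $\tilde P\gamma:=P(\one_{[h,\infty)}\gamma)/\pi$. The left side of~\eqref{eq:gamma} equals $2\langle\gamma,(I-\tilde P)\gamma\rangle_{\tilde\nu}$.

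The Markov operator $\tilde P$ is self-adjoint on $L^2(\tilde\nu)$. It is compact, because the Ornstein-Uhlenbeck operator $P$ is compact on $L^2(\nu)$ (its eigenvalues are $b^{-n}$, $n\geq0$). Its fixed points are constant, because $(\varphi(\circ),\varphi(y))$ has a positive density. So $\tilde P$ has a spectral gap. If $\kappa$ is the average of $\gamma$ with respect to $\tilde\nu$, we get
\begin{equation}\label{eq:step2}
\int_h^\infty(\gamma-\kappa)^2d\nu\leq C\cD(m_0).
\end{equation}

\noindent
\textbf{Step 3:} we pass to all forks. Condition on $\cF_0$, and let $T_{\circ y}$ be an alive branch. By Lemma~\ref{lem:views}, the probability that $N(y)=d$ is at least $\pi(h)v_h(h)^b$. In that case $y\approx\circ$ and $m_0(y)=\gamma(\varphi(y))$. Therefore
\begin{align*}
\dE[(m_0-\kappa)^2;\Of]&\leq C\sum_{y\sim\circ}\dE[(m_0(\circ)-\kappa)^2;\Of,\,N(y)=d]\\
&\leq C\cD(m_0)+C\int_h^\infty(\gamma-\kappa)^2d\nu.
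\end{align*}
Combining this with~\eqref{eq:step1},~\eqref{eq:Dm} and~\eqref{eq:step2} proves the proposition.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:relax}}
\textbf{A weak Poincar\'e inequality.} We first show that if $\|g\|_\infty\leq1$ and $R\geq1$, then
\begin{equation}\label{eq:weak}
\mathrm{Var}_{\dQ}(g)\leq CR^2\cE(g)+Ce^{-cR}.
\end{equation}
For a fork $x$, let $e(x):=\sum_{z\in\cT(x)}|\nabla g|^2(z)$. By~\eqref{eq:MTP} and Lemma~\ref{lem:forks},
\[
\dE[e(\circ);\Of]\leq(d+1)\,\dE[|\nabla g|^2(\circ);\Oi]\leq C\cE(g).
\]
For $z\in\cT(\circ)$, the Cauchy-Schwarz inequality along the path from $\circ$ to $z$ gives $(g(z)-g(\circ))^2\leq|\cT(\circ)|\,e(\circ)$. Splitting according to whether $|\cT(\circ)|\leq R$, we deduce that
\begin{equation}\label{eq:DE}
\cD(g)\leq CR\,\cE(g)+Ce^{-cR}.
\end{equation}
Let $\kappa$ be given by Proposition~\ref{prop:poincare}. The territories cover the infinite clusters, so by~\eqref{eq:MTP} and the same splitting,
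\begin{align*}
\dE[(g-\kappa)^2;\Oi]&\leq\dE\Big[\sum_{z\in\cT(\circ)}(g(z)-\kappa)^2;\Of\Big]\\
&\leq2R\,\dE[(g-\kappa)^2;\Of]+2R^2\,\dE[e(\circ);\Of]+Ce^{-cR}.
\end{align*}
Since $d\dQ/d\dP\leq C\one_{\Oi}$, Proposition~\ref{prop:poincare} and~\eqref{eq:DE} yield~\eqref{eq:weak}.

\medskip\noindent
\textbf{Conclusion.} We may assume $\|\psi\|_\infty\leq1$. The function $\psi_t:=e^{-t(I-\Pi)}\psi$ is centred and bounded by $1$. By~\eqref{eq:weak}, $V(t):=\int\psi_t^2\,d\dQ$ satisfies
\[
V'(t)=-2\cE(\psi_t)\leq-\frac{2}{CR^2}\big(V(t)-Ce^{-cR}\big).
\]
Hence $V(t)\leq e^{-2t/(CR^2)}+Ce^{-cR}$ for all $R\geq1$. We choose $R=\max(1,t^{1/3})$.\qed

\section{Quenched limit theorems}\label{sec:quenched}
Sample $\varphi$ from $\dQ$. Given $\varphi$, let $(X_k)_{k\geq0}$ and $(X_{-k})_{k\geq0}$ be two independent SRWs on $\Ch$ from $\circ$. Write $\sE$ for the resulting expectation, and let $\cG_k:=\sigma(\varphi,X_j:j\leq k)$. By reversibility, $(\omega_k)_{k\in\mathbb Z}=(\theta_{X_k}\varphi)_{k\in\mathbb Z}$ is a stationary Markov chain. It is ergodic, since bounded $\Pi$-invariant functions are constant by Proposition~\ref{prop:relax}. The values of $\varphi$ are a.s.~distinct, so the step $X_k^{-1}X_{k+1}$ is a function of $(\omega_k,\omega_{k+1})$. Note that $\dQ$ and $\dP$ have the same null sets in $\Oi$.

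\subsection{The value of the speed}
\begin{proof}[Proof of the LLN and of~\eqref{eq:formula}]
Let $x$ send a unit mass to its neighbour $y$ when both are open, $T_{xy}$ is alive and $T_{yx}$ is dead. The root sends $\one_{\{N(\circ)=1\}}$ and receives $(\deg(\circ)-N(\circ))\one_{\Oi}$. By~\eqref{eq:MTP} and~\eqref{eq:bin},
\begin{equation}\label{eq:Z}
Z(h)=\dE[N(\circ)]+\dP(N(\circ)=1)=d\int_h^\infty v_h\big(1+(1-v_h)^{d-1}\big)\,d\nu.
\end{equation}
Define the polynomials $F(t):=\dE[(\mathrm{Bin}(d,t)-2)_+]$ and $G(t):=1-(1-t)^d$. As $n+\one_{\{n=1\}}=(n-2)_++2\cdot\one_{\{n\geq1\}}$ for every integer $n\geq0$, we also have $Z(h)=A(h)+2\eta(h)$, where
\begin{equation}\label{eq:Aeta}
A(h):=\int_h^\infty F(v_h)\,d\nu>0,\qquad\eta(h)=\int_h^\infty G(v_h)\,d\nu.
\end{equation}
Let $\psi:=1-2/\deg(\circ)$, and define
\begin{equation}\label{eq:s}
s_h:=\int\psi\,d\dQ=1-\frac{2\eta(h)}{Z(h)}=\frac{A(h)}{A(h)+2\eta(h)}>0.
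\end{equation}
This is the right side of~\eqref{eq:formula}. For $k\geq0$,
\[
\sE\big[|X_{k+1}|-|X_k|\,\big|\,\cG_k\big]=\psi(\omega_k)+\frac{2}{\deg(\circ)}\one_{\{X_k=\circ\}}.
\]
The ergodic theorem and the LLN for martingales with bounded increments give $\liminf|X_k|/k\geq s_h>0$ a.s. So the root is visited finitely often, and the same argument now gives $|X_k|/k\to s_h$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:quenched}}
\textbf{A height with stationary increments.} The backward walk is transient, so it converges to an end $\xi$ of $\Ch$. Consider the Busemann function
\[
\h(x):=\lim_{n\to\infty}\big(\mathrm{dist}(x,X_{-n})-|X_{-n}|\big).
\]
It is $\cG_0$-measurable, and $\h(X_{k+1})-\h(X_k)$ is a fixed function of $(\omega_{k+1},\omega_k,\ldots)$. From any $x\in\Ch$, the step towards $\xi$ stays in $\Ch$ and lowers $\h$ by $1$, and every other step raises $\h$ by $1$. Thus for $k\geq0$,
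\begin{equation}\label{eq:drift}
\sE[\h(X_{k+1})-\h(X_k)\mid\cG_k]=\psi(\omega_k).
\end{equation}
As above, $\h(X_k)/k\to s_h>0$. Since $\h\leq0$ on the ray from $\circ$ to $\xi$, the forward walk visits only finitely many vertices of this ray. Now $|x|-\h(x)$ is twice the length of the common part of this ray and of the path from $\circ$ to $x$. Hence a.s.,
\begin{equation}\label{eq:close}
\sup_{k\geq0}\big||X_k|-\h(X_k)\big|<\infty.
\end{equation}

\noindent
\textbf{Martingale approximation.} By Proposition~\ref{prop:relax}, the integral $g:=\int_0^\infty e^{-t(I-\Pi)}(\psi-s_h)\,dt$ converges in $L^2(\dQ)$, and $(I-\Pi)g=\psi-s_h$. The variables
\[
\Delta_k:=\h(X_{k+1})-\h(X_k)-s_h+g(\omega_{k+1})-g(\omega_k)
\]
form a stationary ergodic sequence in $L^2$, and $\sE[\Delta_k\mid\cG_k]=0$ by~\eqref{eq:drift}. Since $g\in L^2(\dQ)$, the Borel-Cantelli lemma gives $g(\omega_k)=o(\sqrt k)$ a.s. With~\eqref{eq:close}, we obtain
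\begin{equation}\label{eq:approx}
|X_k|-s_hk=\sum_{j=0}^{k-1}\Delta_j+o(\sqrt k)\qquad\text{a.s.}
\end{equation}
Let $\sigma_h^2:=\sE[\Delta_0^2]$. On the event $\{X_2=\circ\}$, which has positive probability, $\Delta_0+\Delta_1=-2s_h\neq0$. Hence $\sigma_h>0$.

\medskip\noindent
\textbf{Conclusion.} Stationary ergodic martingale differences in $L^2$ satisfy the law of the iterated logarithm~\cite{Stout}. By~\eqref{eq:approx}, this completes the proof of~\eqref{eq:LIL}. Next, by the ergodic theorem, a.s.~for every integer $K\geq0$,
\[
\frac1k\sum_{j=0}^{k-1}\sE\big[\Delta_j^2\one_{\{|\Delta_j|\geq K\}}\,\big|\,\cG_j\big]\longrightarrow\sE\big[\Delta_0^2\one_{\{|\Delta_0|\geq K\}}\big].
\]
Condition on $\cG_0$. For almost every realization of the field and of the backward walk, the $(\Delta_j)_{j\geq0}$ remain martingale differences and these limits still hold a.s. The case $K=0$ gives the convergence of the conditional variances, and letting $K\to\infty$ gives the conditional Lindeberg condition. The martingale invariance principle~\cite{DR} and~\eqref{eq:approx} then yield~\eqref{eq:donsker} under the conditional law of $(X_k)_{k\geq0}$ given $\cG_0$. This law is $\bP^\varphi$.

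Finally, let $a\geq h$. The laws of $(\varphi(x))_{x\neq\circ}$ under $\dP_a$ and under $\dP(\cdot\mid\varphi(\circ)\geq h)$ are equivalent: the values at the neighbours of $\circ$ have a positive density under both, and the rest of the field has the same conditional law. Hence the two laws of $\Ch$ are equivalent. The conclusions of the theorem depend only on $\Ch$, so they hold under $\dP_a$ too.\qed

\section{Variations of the speed}\label{sec:speed}

\subsection{Proof of Proposition~\ref{prop:stretch}}
Call $w:\dR\to\dR$ \textbf{down-crossing} if there is no pair $a_1<a_2$ with $w(a_1)<0<w(a_2)$. Equivalently, there is $a_0\in[-\infty,\infty]$ such that $w\geq0$ on $(-\infty,a_0)$ and $w\leq0$ on $(a_0,\infty)$. This property passes to pointwise limits.

If $w$ is bounded and down-crossing, then so is $Pw$. This is clear when $a_0=\pm\infty$. Otherwise, $Pw(a)$ is a positive multiple of
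\[
\int_{\dR}w(y)\,e^{-by^2/(2d)}\,e^{a(y-a_0)/d}\,dy,
\]
and this integral is non-increasing in $a$, since $w(y)(y-a_0)\leq0$.

Let $\delta:=h'-h$, and recall the non-decreasing functions of~\eqref{eq:iter}. We show by induction on $n$ that
\begin{align}
&v_{h'}^{(n)}(\cdot+\delta)\leq v_h^{(n)},\label{eq:shift}\\
&v_{h'}^{(n)}(\cdot+r)-v_h^{(n)}\text{ is down-crossing for every }r\in\dR.\label{eq:cross}
\end{align}
Both hold for $n=0$. Assume them for $n$, and let $w_r:=u_{h'}^{(n)}(\cdot+r)-u_h^{(n)}$.
\begin{itemize}
\item If $r\leq\delta$, then $w_r\leq w_\delta\leq0$ by~\eqref{eq:shift}.
\item If $r>\delta$, then $w_r\geq0$ on $(-\infty,h)$. For $a\geq h$ we have $a+r\geq h'$, so $w_r(a)=f(v_{h'}^{(n)}(a+r))-f(v_h^{(n)}(a))$ has the same sign as the function in~\eqref{eq:cross}.
\end{itemize}
In both cases $w_r$ is down-crossing. By the definition of $P$,
\[
v_{h'}^{(n+1)}(\cdot+r)-v_h^{(n+1)}=Pw_{r/b}.
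\]
This gives~\eqref{eq:cross} for $n+1$, and also~\eqref{eq:shift} because $\delta/b\leq\delta$.

Letting $n\to\infty$, both properties hold for $v_h$ and $v_{h'}$. Let $r(t):=v_{h'}^{-1}(t)-v_h^{-1}(t)$. At the point $v_h^{-1}(t)$, the function $v_{h'}(\cdot+r)-v_h$ has the sign of $r-r(t)$. So~\eqref{eq:shift} gives $r(t)\geq\delta$. If we had $r(t_1)>r(t_2)$ for some $t_1<t_2$, any $r$ strictly between these two values would contradict~\eqref{eq:cross}.\qed

\subsection{Proof of Theorem~\ref{thm:speed}}
Formula~\eqref{eq:formula} was proved in Section~\ref{sec:quenched}. By~\eqref{eq:s}, the analyticity of $s_h$ follows from the next lemma, which is proved in Appendix~\ref{app:analytic}.

\begin{lemma}\label{lem:analytic}
The map $h\mapsto v_h(h+\cdot)$ is real-analytic from $(-\infty,h_\star)$ to the Banach space $C_b([0,\infty))$. The functions $A$ and $\eta$ are real-analytic on $(-\infty,h_\star)$.
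\end{lemma}

\begin{proof}[Proof of~\eqref{eq:mono}]
By~\eqref{eq:s}, we must show that $A\eta'-A'\eta>0$. For $t\in(0,1)$, let
\[
x_h(t):=\max(h,v_h^{-1}(t)),\qquad M_h(t):=\nu(\{a\geq h:v_h(a)>t\})=\nu((x_h(t),\infty)).
\]
Since $F(0)=G(0)=0$,~\eqref{eq:Aeta} reads $A(h)=\int_0^1F'M_h\,dt$ and $\eta(h)=\int_0^1G'M_h\,dt$. Let $0<\delta<h_\star-h$ and $\rho_\delta:=M_{h+\delta}/M_h$. Symmetrizing the double integral gives
\begin{equation}\label{eq:cheb}
A(h)\eta(h+\delta)-A(h+\delta)\eta(h)=\iint_{0<t_1<t_2<1}\Lambda(t_1,t_2)\big(\rho_\delta(t_1)-\rho_\delta(t_2)\big)\,dt_1dt_2,
\end{equation}
where
\[
\Lambda(t_1,t_2):=\big(F'(t_2)G'(t_1)-F'(t_1)G'(t_2)\big)M_h(t_1)M_h(t_2).
\]
On $(0,1)$, $F'(t)=d\,\dP(\mathrm{Bin}(b,t)\geq2)$ is positive and strictly increasing, and $G'(t)=d(1-t)^b$ is positive and strictly decreasing. So $\Lambda(t_1,t_2)>0$ for $t_1<t_2$.

We claim that $\ell:=x_{h+\delta}-x_h$ is non-decreasing and at least $\delta$. On $(0,v_h(h)]$ this is clear, as $x_h=h$ there. On $[v_h(h),1)$, Proposition~\ref{prop:stretch} gives $v_{h+\delta}^{-1}\geq v_h^{-1}+\delta\geq h+\delta$. Thus $\ell=v_{h+\delta}^{-1}-v_h^{-1}$ on this interval, and the same proposition proves the claim.

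Let $H(a):=-\frac{d}{da}\log\nu((a,\infty))$ be the Gaussian hazard rate. It is continuous, positive and strictly increasing. We have
\[
\rho_\delta(t)=\exp\Big(-\int_0^{\ell(t)}H(x_h(t)+z)\,dz\Big).
\]
For $t_1<t_2$, the inequalities $\ell(t_2)\geq\ell(t_1)\geq\delta$ and $x_h(t_2)\geq x_h(t_1)$ imply
\begin{equation}\label{eq:ratio}
\frac{\rho_\delta(t_2)}{\rho_\delta(t_1)}\leq\exp\Big(-\int_0^\delta\big[H(x_h(t_2)+z)-H(x_h(t_1)+z)\big]dz\Big)\leq1.
\end{equation}
In particular, the integrand in~\eqref{eq:cheb} is non-negative. By Lemmas~\ref{lem:v} and~\ref{lem:analytic}, $x_h(t)$ is continuous in $h$, so $\rho_\delta(t)\to1$ as $\delta\downarrow0$. We divide~\eqref{eq:cheb} by $\delta$, and apply~\eqref{eq:ratio} and Fatou's lemma:
\[
(A\eta'-A'\eta)(h)\geq\iint_{0<t_1<t_2<1}\Lambda(t_1,t_2)\big[H(x_h(t_2))-H(x_h(t_1))\big]\,dt_1dt_2.
\]
This is positive, because $x_h$ is strictly increasing on $[v_h(h),1)$.
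\end{proof}

\begin{proof}[Proof of~\eqref{eq:low}]
By~\eqref{eq:shift}, $v_h(h)$ increases to some $\ell\in(0,1]$ as $h\to-\infty$. By~\eqref{eq:fixed},
\[
v_h(a)\geq f(v_h(h))\,\dP(Y\geq h-a/b).
\]
Taking $a=h$ gives $\ell\geq f(\ell)$, so $\ell=1$, and $Z(h)\to d$ by~\eqref{eq:Z}. Taking $a=h-1$ gives $v_h(h-1)\to1$. Since $\nu((-\infty,h-1))=o(\nu((-\infty,h)))$, we get $\int_{-\infty}^hv_h\,d\nu\sim\nu((-\infty,h))$.

If a neighbour $y$ of $\circ$ is not open, then $\Oi$ occurs exactly when $T_{y\circ}$ is alive. Counting such neighbours gives $d\cdot\eta(h)-Z(h)=d\int_{-\infty}^hv_h\,d\nu$. By~\eqref{eq:s},
\[
\frac{d-2}{d}-s_h=\frac{2}{Z(h)}\int_{-\infty}^hv_h\,d\nu,
\]
and~\eqref{eq:low} follows.
\end{proof}

\begin{proof}[Proof of~\eqref{eq:crit}]
Let $\varepsilon:=h_\star-h$. The function $u_h$ is the forward percolation probability studied by \v Cern\'y and Locher, whose parameter $d$ is our $b$. Theorem~2.6 of~\cite{CL} states that for every $p\in[1,2)$,
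\[
\frac{u_h}{\varepsilon}\longrightarrow\Gamma\chi\quad\text{in }L^p(\nu)\text{ as }h\uparrow h_\star,\qquad\text{where }\Gamma:=\frac{2(d-2)}{d}\cdot\frac{\int a\chi(a)^2\,\nu(da)}{\int\chi^3\,d\nu}.
\]
By Gaussian hypercontractivity~\cite{Nelson}, $P$ is a contraction from $L^p(\nu)$ to $L^q(\nu)$ when $p,q>1$ and $q-1\leq b^2(p-1)$. As $b\geq2$, we may take $p=3/2$ and $q=3$. So $v_h/\varepsilon\to\Gamma P\chi$ in $L^3(\nu)$, and $P\chi=\chi/b$ on $[h_\star,\infty)$.

The functions $F(t)/t^3$ and $G(t)/t$ are bounded on $(0,1]$, and tend to $\binom d3$ and $d$ as $t\to0$. By uniform integrability of $(v_h/\varepsilon)^3$,
\[
\frac{A(h)}{\varepsilon^3}\to\binom d3\frac{\Gamma^3}{b^3}\int\chi^3\,d\nu,\qquad\frac{\eta(h)}{\varepsilon}\to\frac{d\,\Gamma}{b}\int\chi\,d\nu.
\]
By~\eqref{eq:s}, $s_h/\varepsilon^2\to\frac{(d-2)\Gamma^2}{12(d-1)}\int\chi^3d\nu\big/\int\chi\,d\nu$, which is the constant in~\eqref{eq:crit}.
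\end{proof}

\appendix
\section{Appendix}

\subsection{Proof of Lemma~\ref{lem:forks}}\label{app:forks}
\textbf{Size of the territories.} Say that a vertex of a branch $T_{xy}$ \textbf{splits} if at least two of its $b$ branches pointing away from $x$ are alive. Let $W_{xy}$ be the number of $z\in T_{xy}$ such that the path from $y$ to $z$ is open and none of its vertices splits, except possibly $z$. We show that for some $\lambda>1$,
\begin{equation}\label{eq:W}
\sup_{a\geq h}\dE[\lambda^{W_{xy}}\mid\varphi(x)=a]\leq3.
\end{equation}
Let $W^{(n)}$ count only the vertices within distance $n$ of $x$. Given $\varphi(x)=a$, let $p_n(a)$ and $q_n(a)$ be the expectations of $\lambda^{W^{(n)}}\one_{\{T_{xy}\text{ dead}\}}$ and $\lambda^{W^{(n)}}\one_{\{T_{xy}\text{ alive}\}}$. Write $v=v_h$. Given $\varphi(y)=a$, the vertex $y$ splits with probability $f(v(a))-v(a)f'(v(a))$. Hence $p_0=1-v$, $q_0=v$, and
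\begin{align*}
p_{n+1}&=P\big(\one_{(-\infty,h)}+\one_{[h,\infty)}\lambda p_n^b\big)=1-v+P\big(\one_{[h,\infty)}[\lambda p_n^b-(1-v)^b]\big),\\
q_{n+1}&=P\big(\one_{[h,\infty)}\lambda[bq_np_n^{b-1}+f(v)-vf'(v)]\big).
\end{align*}
By strict concavity, $f(t)-tf'(t)$ is bounded away from $0$ on $[v(h),1]$. We can therefore choose $\epsilon\in(0,1)$ small, and then $\lambda>1$ close to $1$, so that on this interval
\[
\lambda(1-t+\epsilon t)^b-(1-t)^b\leq\epsilon f(t),\qquad\lambda\big[2bt(1-t+\epsilon t)^{b-1}+f(t)-tf'(t)\big]\leq2f(t).
\]
Indeed, for $\lambda=1$ the left sides are $\epsilon tf'(t)+O(\epsilon^2)$ and $f(t)+tf'(t)+O(\epsilon)$. By~\eqref{eq:fixed} and induction, $p_n\leq1-v+\epsilon v$ and $q_n\leq2v$ for all $n$. Monotone convergence gives~\eqref{eq:W}.

If $\circ$ is a fork and $z\in\Ch\setminus\{\circ\}$, the branch at $z$ containing $\circ$ is alive. So $z$ is a fork if and only if it splits. Thus $|\cT(\circ)|=1+\sum_{y\sim\circ}W_{\circ y}$ on $\Of$. By the Markov property, $\dE[\lambda^{|\cT(\circ)|};\Of]\leq3^d\lambda$, which gives the tail bound.

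\medskip\noindent
\textbf{Proof of 1).} Almost surely, $W_{xy}<\infty$ whenever $x$ is open. So every alive branch at an open vertex $x$ contains a splitting vertex of the cluster of $x$. If $x$ is a fork, the closest such vertex is a fork linked to $x$. There cannot be two in the same branch, because the vertex where the paths from $x$ to them separate would be a fork. Finally, a branch at $x$ that contains a fork of the cluster of $x$ is alive.

\medskip\noindent
\textbf{Proof of 2).} In an infinite cluster, take an alive branch and a splitting vertex $z_1$ of the cluster in it. In one of the two alive branches that make $z_1$ split, take a splitting vertex $z_2$ of the cluster. The branch at $z_2$ containing $z_1$ is also alive, so $z_2$ is a fork. Two forks of a cluster are joined by a chain of links, namely through the forks lying between them. By 1), a non-backtracking chain of links follows a geodesic of $\Td$, so there is no cycle. The degrees are given by 1).

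\medskip\noindent
\textbf{Proof of 3).} A vertex $z$ lies in the territory of a nearest fork of its cluster. If $z$ is a fork, it lies in $N(z)+1\leq d+1$ territories. If not, any two forks whose territories contain $z$ are linked, so there are at most two of them by 2).\qed

\subsection{Proof of Lemma~\ref{lem:analytic}}\label{app:analytic}
Let $w_h:=v_h(h+\cdot)\in C_b([0,\infty))$, and let $p_Y$ be the density of $Y$. Equation~\eqref{eq:fixed} reads $w_h=K_hf(w_h)$, where
\[
K_hw(x):=\int_0^\infty w(y)\,p_Y\Big(y-\frac xb+\frac{b-1}{b}h\Big)\,dy.
\]
The translates of a Gaussian density depend analytically on the translation parameter in $L^1(\dR)$. So $K_h$ is a positive contraction of $C_b([0,\infty))$, analytic in $h$ for the operator norm. As $f$ is a polynomial, the map $(h,w)\mapsto w-K_hf(w)$ is analytic.

Fix $h_0<h_\star$ and write $w=w_{h_0}$. The derivative of this map in its second variable at $(h_0,w)$ is $I-J$, where $Ju:=K_{h_0}(f'(w)u)$ is a positive operator. We have $Jw\leq\vartheta w$, with
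\[
\vartheta:=\max_{w(0)\leq t\leq1}\frac{tf'(t)}{f(t)}<1.
\]
Since $0<w(0)\leq w\leq1$, this gives $\|J^n\|\leq\vartheta^n/w(0)$, so $I-J$ is invertible. The analytic implicit function theorem provides solutions of $\tilde w_h=K_hf(\tilde w_h)$ that are analytic in $h$ near $h_0$, with $\tilde w_{h_0}=w$. For $h$ close enough to $h_0$, we have $\inf\tilde w_h>0$ and $\sup\tilde w_h<2$.

We check that $\tilde w_h=w_h$. If $\sup\tilde w_h=1+\mu$ with $\mu\in(0,1)$, the equation gives $1+\mu\leq1+\mu^b$, which is impossible. So $\tilde w_h\leq1$, and then $\tilde w_h\leq w_h$ by the iteration~\eqref{eq:iter}. Let $\alpha:=\inf(\tilde w_h/w_h)\in(0,1]$. If $\alpha<1$, strict concavity gives $\alpha':=\min_{w_h(0)\leq t\leq1}f(\alpha t)/f(t)>\alpha$. Then $\tilde w_h\geq K_hf(\alpha w_h)\geq\alpha'w_h$, contradicting the definition of $\alpha$. Hence $\tilde w_h=w_h$.

Finally, let $p_\nu$ be the density of $\nu$. Then $A(h)=\int_0^\infty F(w_h(x))\,p_\nu(x+h)\,dx$ pairs an analytic $C_b$-valued map with an analytic $L^1$-valued map, so it is analytic. The same applies to $\eta$, with $G$ in place of $F$.\qed

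\end{document}
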